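\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\wid}{\boldsymbol{\omega}}

\title{\textbf{A Short Proof of the Lasso and SOCP Error Bounds\\ with Exact Side Information}}
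\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oymak, Thrampoulidis and Hassibi bounded the errors of two convex programs, the constrained Lasso and the SOCP, that estimate a structured signal from noisy Gaussian measurements. Their bounds are non-asymptotic, have explicit constants, and hold for every fixed noise vector. We give a short proof of their theorem. Both bounds follow from a single event, namely that the Gaussian image of the unit descent directions misses one Euclidean ball. The probability of this event is estimated by computing the second moment of a shifted Gaussian vector, and no auxiliary optimization problem has to be solved. We also prove the one comparison inequality that is needed, so the only quoted facts are Gaussian concentration and Gaussian integration by parts. The argument improves both the error constant and the failure probability.
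\end{abstract}

\section{Introduction}
Suppose that a signal $\x_0\in\R^n$ is seen through the measurements $\y=\A\x_0+\z$, where $\A\in\R^{m\times n}$ is known and $\z\in\R^m$ is noise. A convex function $f:\R^n\to\R$, such as the $\ell_1$ norm or the nuclear norm, expresses the structure we expect of $\x_0$. Oymak, Thrampoulidis and Hassibi \cite{OTH} studied two estimators, each of which is given one exact piece of side information. Throughout, $\|\cdot\|$ is the Euclidean norm.

\subsection{Lasso with exact side information}
If the number $f(\x_0)$ is available, it can serve as the constraint level in Tibshirani's Lasso \cite{Tib}:
\begin{equation}\label{LASSO}
\x_L^*\in\arg\min_\x\ \|\y-\A\x\|^2\quad\text{subject to}\quad f(\x)\le f(\x_0).
\end{equation}

\subsection{SOCP with exact side information}
If the number $\|\z\|$ is available instead, objective and constraint trade places, as in the second order cone program of \cite{CRT}:
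\begin{equation}\label{SOCP}
\x_S^*\in\arg\min_\x\ f(\x)\quad\text{subject to}\quad\|\y-\A\x\|\le\|\z\|.
\end{equation}

The main theorem of \cite{OTH} bounds the errors of both programs when $\A$ is Gaussian. Its proof controls a restricted singular value and a restricted correlation separately, and the second of these takes a long computation. This note answers two questions in the affirmative.
\begin{itemize}
\item[-] Can one elementary estimate replace these two, with no loss in the constants?
\item[-] Can the proof be short even if Gordon's theorems are not taken for granted?
\end{itemize}
The whole argument is in Sections \ref{sec:proof} and \ref{sec:comp}, which can be read directly after Section \ref{sec:result}.

\section{Result}\label{sec:result}
We keep the definitions of \cite{OTH}. The unit ball and the unit sphere of $\R^n$ are $\Bc^{n-1}$ and $\Sc^{n-1}$.

\begin{defn}[Gaussian width]
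For a nonempty bounded set $K\subset\R^n$, put $\wid(K)=\E\sup_{\vb\in K}\g^T\vb$, where $\g\sim\Nn(0,\I_n)$.
\end{defn}

\begin{defn}[Tangent cone]
The cone $T_f(\x_0)$ is the closure of the conic hull of the set $\{\w: f(\x_0+\w)\le f(\x_0)\}$.
\end{defn}

We abbreviate $\omega=\wid(T_f(\x_0)\cap\Bc^{n-1})$, and write $\gamma_d$ for the expected norm of a standard Gaussian vector in $\R^d$.

\begin{thm}\label{thm1}
Fix a convex function $f$ and vectors $\x_0\in\R^n$, $\z\in\R^m$. Let the entries of $\A$ be independent $\Nn(0,\frac1m)$, and let $0\le t<\sqrt m-\omega$. With probability at least $1-2\exp(-t^2/4)$, all solutions of \eqref{LASSO} and \eqref{SOCP} satisfy
\begin{equation}\label{bounds}
\|\x_L^*-\x_0\|\le\rho\,\|\z\|,\qquad\|\x_S^*-\x_0\|\le2\rho\,\|\z\|,\qquad\text{where}\quad\rho=\frac{\sqrt m\,(\omega+t)}{m-(\omega+t)^2}.
\end{equation}
\end{thm}

This contains the main theorem of \cite{OTH} at full strength.

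\begin{cor}[Theorem 1 of \cite{OTH}]\label{cor1}
Let $m\ge2$ and $0\le t\le\gamma_m-\omega$. With probability at least $1-6\exp(-t^2/26)$, the bounds \eqref{bounds} hold with $\rho$ replaced by
\[
\eta=\frac{\sqrt m}{\gamma_{m-1}}\cdot\frac{\omega+t}{\gamma_m-\omega-t}\qquad(\eta=\infty\text{ if }t=\gamma_m-\omega).
\]
\end{cor}
\begin{proof}
Jensen's inequality gives $\gamma_{m-1}\le\gamma_m<\sqrt m$. Hence Theorem \ref{thm1} applies, and
$\rho\le\frac{\omega+t}{\sqrt m-\omega-t}\le\eta$. Also $2\exp(-t^2/4)\le6\exp(-t^2/26)$.
\end{proof}

\noindent\textbf{Remark 1:} The paper \cite{OTH} has a second theorem, on restricted correlation, which carries most of the work there. We do not need it, but our method proves it in a few lines as well (Proposition \ref{propo1}).

\section{Applications}
Since $\rho$ increases with $\omega$, Theorem \ref{thm1} stays true when $\omega$ is replaced throughout by an upper bound $\bar\omega$. The width estimates collected in \cite[Section 3]{OTH} allow the following choices.
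\begin{itemize}
\item\textbf{Sparse signals:} $\bar\omega^2=2k\log\frac{2n}{k}$ for $k$ nonzero entries and the $\ell_1$ norm.
\item\textbf{Low-rank matrices:} $\bar\omega^2=3r(2d-r)$ for a $d\times d$ matrix of rank $r$ and the nuclear norm.
\item\textbf{Block-sparse signals:} $\bar\omega^2=4k(b+\log\frac qk)$ for $k$ active blocks among $q$ blocks of size $b$ and the $\ell_{1,2}$ norm.
\end{itemize}

\section{Interpretation of the results}
\subsection{Why one event is enough}
An error vector $\w$ of either program lies in the tangent cone and satisfies $\|\A\w-\z\|\le\|\z\|$. For the Lasso, even $2\w$ does, which explains the factor $2$ between the two bounds. Thus $\A\w$ lies in a ball whose boundary passes through the origin. Membership in this ball limits both the length of $\A\w$ and its angle with $\z$. The proof in \cite{OTH} treats length and angle one at a time. We measure the distance to the center of the ball instead. For a Gaussian vector, the mean square of that distance is given by Pythagoras' theorem.

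\subsection{Comparison to related works}
\noindent\textbf{The original proof:} In \cite{OTH}, the length is handled by Gordon's restricted singular value bound. The angle is handled by a second use of Gordon's comparison theorem, followed by the construction of a feasible point for an auxiliary max problem, three concentration events and a calculus lemma. Moreau's decomposition then links these estimates to the two programs. The present proof has no auxiliary problem, no projection onto a cone and no union bound.

\medskip
\noindent\textbf{Arguments based on the residual:} The closest earlier argument is that of Thrampoulidis, Oymak and Hassibi \cite{TOH} for the regularized square-root Lasso. They exclude large errors by bounding the penalized residual from below with Gordon's theorem, following Stojnic \cite{Sto} and \cite{OTH2}. The idea of working with the residual comes from these papers. The comparison in \cite{TOH} is made in probability and over an unbounded set, so a random auxiliary problem remains to be analyzed. The resulting bound has an extra factor $2$ and does not imply the Lasso half of Corollary \ref{cor1}. We compare expectations on a single sphere, and first-order optimality removes the factor $2$. A remark commented out in the arXiv source of \cite{TOH} already mentions a denominator quadratic in the width, so we claim no priority for that shape.

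\medskip
\noindent\textbf{Restricted singular values:} Comparing expectations and then applying concentration is the classical way to bound $\min_\vb\|\G\vb\|$ from below \cite{Gor88,Cha,Tro}. Our proof is that argument with the origin moved to a suitable point in the direction of the noise. The optimality inequality in Lemma \ref{lem:det} is also standard. Its two sides are commonly estimated separately, as in \cite{ZS}. Doing so puts $(\gamma_m-\omega-t)^2$ in the denominator, which is too weak for Corollary \ref{cor1}.

\medskip
\noindent\textbf{Gaussian comparison:} Lemma \ref{lem:comp} is a form of Gordon's inequality \cite{Gor85,Gor88}, and we do not claim it as new. Its proof uses the usual interpolation method \cite{Kah} with the log-sum-exp smoothing of \cite{Chat}. See \cite{Kha} for related comparisons involving Lipschitz functions, and \cite{HR} for the probability that the Gaussian image of a cone misses a fixed cone.

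\medskip
\noindent\textbf{Sharp error bounds:} If $t$ and the difference between $\gamma_m$, $\gamma_{m-1}$ and $\sqrt m$ are ignored, $\rho$ is smaller than $\eta$ by the factor $1+\omega/\sqrt m$. It is still larger than the asymptotic value $\omega/\sqrt{m-\omega^2}$ found in \cite{Sto,OTH2} for small Gaussian noise.

\section{Further remarks}
\subsection{The restricted correlation theorem}
The next statement is Theorem 2 of \cite{OTH}, with the failure probability $5\exp(-t^2/26)$ reduced to $\exp(-t^2/2)$. It is not used elsewhere in this note.

\begin{propo}\label{propo1}
Let $C\subset\R^n$ be a closed cone, $m\ge2$, $\z\in\R^m$ and $t\ge0$. Let $\G\in\R^{m\times n}$ have independent standard normal entries, and let $\alpha\ge\frac{\wid(C\cap\Bc^{n-1})+t}{\gamma_{m-1}}\|\z\|$. With probability at least $1-\exp(-t^2/2)$, we have $\z^T\G\vb\le\alpha\|\G\vb\|$ for all $\vb\in K=C\cap\Sc^{n-1}$.
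\end{propo}
\begin{proof}
We may assume that $K\neq\emptyset$ and, by Cauchy--Schwarz, that $\alpha<\|\z\|$. Put $a=\alpha/\|\z\|$, $\e=\z/\|\z\|$ and $\Pb=\I_m-\e\e^T$. The function
\[
\phi(\x)=a\|\Pb\x\|-\sqrt{1-a^2}\;\e^T\x
\]
is $1$-Lipschitz, again by Cauchy--Schwarz, and its standard Gaussian mean is $a\gamma_{m-1}\ge\wid(K)+t$. By Lemmas \ref{lem:conc} and \ref{lem:comp} below, $\min_{\vb\in K}\phi(\G\vb)>0$ with probability at least $1-\exp(-t^2/2)$. Finally, $\phi(\x)>0$ implies $\e^T\x\le a\|\x\|$. This is clear if $\e^T\x\le0$. Otherwise, squaring gives $(1-a^2)(\e^T\x)^2<a^2\|\Pb\x\|^2$, that is, $(\e^T\x)^2<a^2\|\x\|^2$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}
\subsection{Notation}
The matrix $\G=\sqrt m\,\A$ has independent standard normal entries. The vectors $\h\sim\Nn(0,\I_m)$ and $\g\sim\Nn(0,\I_n)$ are independent of each other and of $\G$. Lipschitz constants refer to the Euclidean norm, which for matrices is the Frobenius norm $\|\cdot\|_F$. If $K\subset\Sc^{n-1}$ is nonempty and compact and $\phi$ is $1$-Lipschitz, then $\min_{\vb\in K}\phi(\G\vb)$ is a $1$-Lipschitz function of $\G$, because $\|(\G-\G')\vb\|\le\|\G-\G'\|_F$.

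\subsection{Preliminary Results}
The first lemma is a textbook fact \cite[Sections 3.7 and 5.4]{BLM}. The second is proved in Section \ref{sec:comp}.

\begin{lem}[Gaussian concentration]\label{lem:conc}
If $Z$ is a $1$-Lipschitz function of a standard Gaussian vector, then $\operatorname{Var}Z\le1$, and $\Pro(Z\le\E Z-u)\le\exp(-u^2/2)$ for all $u\ge0$.
\end{lem}

\begin{lem}[Comparison]\label{lem:comp}
If $K\subset\Sc^{n-1}$ is nonempty and compact and $\phi:\R^m\to\R$ is $1$-Lipschitz, then
\[
\E\min_{\vb\in K}\phi(\G\vb)\ \ge\ \E\phi(\h)-\wid(K).
\]
\end{lem}

\subsection{Proof of Theorem \ref{thm1}}
\begin{lem}[Optimality]\label{lem:det}
Let $\w=\x_L^*-\x_0$ and $c=1$, or let $\w=\x_S^*-\x_0$ and $c=2$. Then $\w\in T_f(\x_0)$ and $\|\A\w\|^2\le c\,\z^T\A\w$.
\end{lem}
\begin{proof}
$\bullet$ \emph{Lasso:} The constraint gives $\w\in T_f(\x_0)$. By convexity, $\x_0+\tau\w$ is feasible for $0\le\tau\le1$, so $\|\z-\tau\A\w\|^2$ is minimized over this interval at $\tau=1$. Its derivative there, $2\|\A\w\|^2-2\z^T\A\w$, is therefore at most $0$.

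\noindent$\bullet$ \emph{SOCP:} Since $\x_0$ is feasible, $f(\x_S^*)\le f(\x_0)$ and so $\w\in T_f(\x_0)$. Now expand the constraint $\|\z-\A\w\|^2\le\|\z\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $K=T_f(\x_0)\cap\Sc^{n-1}$. We may assume that $K\ne\emptyset$, since otherwise both errors are zero, and that $t>1$, since otherwise the stated probability is negative. Write $\z=\|\z\|\e$ with $\e$ a unit vector, and set
\[
s=\omega+t,\qquad\beta=\frac{m-s^2}{2s}>0,\qquad D=\min_{\vb\in K}\|\G\vb-\beta\e\|.
\]

\noindent$\bullet$ \emph{The event $D>\beta$ is likely.} The choice of $\beta$ makes $\E\|\h-\beta\e\|^2=m+\beta^2=(\beta+s)^2$. As $\|\h-\beta\e\|$ has variance at most $1$, its mean is at least $\beta+s-1$. Lemma \ref{lem:comp} and $\wid(K)\le\omega$ give $\E D\ge\beta+t-1$. By Lemma \ref{lem:conc} and $(t-1)^2\ge t^2/2-1$,
\[
\Pro(D\le\beta)\le\exp(-(t-1)^2/2)\le2\exp(-t^2/4).
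\]

\noindent$\bullet$ \emph{It implies both bounds.} Suppose that $D>\beta$. Squaring gives $2\beta\,\e^T\G\vb<\|\G\vb\|^2$ for all $\vb\in K$. Let $\w$ and $c$ be as in Lemma \ref{lem:det}, with $\w\ne0$. Taking $\vb=\w/\|\w\|$ and then using that lemma, we get
\[
2\beta\|\w\|\cdot\e^T\G\w\ <\ \|\G\w\|^2\ \le\ c\sqrt m\,\|\z\|\cdot\e^T\G\w.
\]
The first inequality forces $\G\w\ne0$, and the second then forces $\e^T\G\w>0$. Dividing by this number yields $\|\w\|\le c\sqrt m\,\|\z\|/(2\beta)=c\rho\|\z\|$.
\end{proof}

\section{Proof of Lemma \ref{lem:comp}}\label{sec:comp}
\subsection{Auxiliary result}
We use the following identity, which is the chain rule followed by Gaussian integration by parts \cite[Section 7.2]{Ver}.

\begin{lem}[Gaussian interpolation]\label{lem:interp}
Let $X,Y$ be independent centered Gaussian vectors in $\R^d$ with covariance matrices $\Sigma^X,\Sigma^Y$. If $F\in C^2(\R^d)$ has bounded first and second derivatives, then
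\[
\E F(X)-\E F(Y)=\frac12\int_0^1\E\operatorname{tr}\!\Big[(\Sigma^X-\Sigma^Y)\,\nabla^2F\big(\sqrt u\,X+\sqrt{1-u}\,Y\big)\Big]\,du.
\]
\end{lem}

\subsection{Proof}
\begin{proof}[Proof of Lemma \ref{lem:comp}]
Assume first that $K=\{\vb_1,\dots,\vb_N\}$ and that $\phi$ is smooth with bounded second derivatives. Take one more independent variable $\xi\sim\Nn(0,1)$. Let $X$ and $Y$ consist of the $N$ blocks
\[
X_i=(\G\vb_i,\ \xi),\qquad Y_i=(\h,\ \g^T\vb_i)\qquad\text{in }\R^m\times\R.
\]
The $(i,j)$ block of $\Sigma^X-\Sigma^Y$ is $(1-\vb_i^T\vb_j)\operatorname{diag}(-\I_m,1)$, which vanishes when $i=j$. For $\lambda>0$, consider the function of $N$ blocks $(\x_i,r_i)\in\R^m\times\R$ given by
\[
F=-\frac1\lambda\log\sum_{i=1}^N\exp\big(-\lambda(\phi(\x_i)+r_i)\big).
\]
Let $p_i$ be the $i$th summand divided by the sum, and let $\q_i=(\nabla\phi(\x_i),1)$. The gradient of $F$ in block $i$ is $p_i\q_i$. Its second derivatives are bounded, and for $i\ne j$ the $(i,j)$ block of $\nabla^2F$ is $\lambda p_ip_j\q_i\q_j^T$. Hence, at every point,
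\[
\operatorname{tr}\big[(\Sigma^X-\Sigma^Y)\nabla^2F\big]=\lambda\sum_{i\ne j}p_ip_j\,\big(1-\vb_i^T\vb_j\big)\big(1-\nabla\phi(\x_i)^T\nabla\phi(\x_j)\big)\ \ge\ 0,
\]
because all the vectors $\vb_i$ and $\nabla\phi(\x_i)$ have norm at most $1$. Lemma \ref{lem:interp} gives $\E F(X)\ge\E F(Y)$. Since $F$ is within $(\log N)/\lambda$ of $\min_i(\phi(\x_i)+r_i)$ and $\E\xi=0$, letting $\lambda\to\infty$ yields
\[
\E\min_i\phi(\G\vb_i)\ \ge\ \E\phi(\h)+\E\min_i\g^T\vb_i\ =\ \E\phi(\h)-\wid(K).
\]

In general, replace $K$ by a finite $\varepsilon$-net of $K$, whose width is no larger. Replace $\phi$ by its convolution with a smooth probability density supported in the ball of radius $\varepsilon$. The new function is $1$-Lipschitz, has bounded second derivatives, and is within $\varepsilon$ of $\phi$. The case just treated then gives the claim up to an error of $2\varepsilon+\varepsilon\,\E\|\G\|_F$. Let $\varepsilon\to0$.
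\end{proof}

\begin{thebibliography}{99}
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CRT} E. Cand\`es, J. Romberg and T. Tao, Stable signal recovery from incomplete and inaccurate measurements, \emph{Comm. Pure Appl. Math.} 59 (2006), 1207--1223.
\bibitem{Cha} V. Chandrasekaran, B. Recht, P. A. Parrilo and A. S. Willsky, The convex geometry of linear inverse problems, \emph{Found. Comput. Math.} 12 (2012), 805--849.
\bibitem{Chat} S. Chatterjee, An error bound in the Sudakov--Fernique inequality, arXiv:math/0510424.
\bibitem{Gor85} Y. Gordon, Some inequalities for Gaussian processes and applications, \emph{Israel J. Math.} 50 (1985), 265--289.
\bibitem{Gor88} Y. Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\R^n$, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, Springer, 1988, 84--106.
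\bibitem{HR} Q. Han and H. Ren, Gaussian random projections of convex cones: approximate kinematic formulae and applications, arXiv:2212.05545.
\bibitem{Kah} J.-P. Kahane, Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens, \emph{Israel J. Math.} 55 (1986), 109--110.
\bibitem{Kha} B. Khaoulani, A Gordon--Chevet type inequality, arXiv:math/9201231.
\bibitem{OTH} S. Oymak, C. Thrampoulidis and B. Hassibi, Simple bounds for noisy linear inverse problems with exact side information, arXiv:1312.0641.
\bibitem{OTH2} S. Oymak, C. Thrampoulidis and B. Hassibi, The squared-error of generalized LASSO: a precise analysis, arXiv:1311.0830.
\bibitem{Sto} M. Stojnic, A framework to characterize performance of LASSO algorithms, arXiv:1303.7291.
\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi, Simple error bounds for regularized noisy linear inverse problems, arXiv:1401.6578.
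\bibitem{Tib} R. Tibshirani, Regression shrinkage and selection via the lasso, \emph{J. Roy. Statist. Soc. Ser. B} 58 (1996), 267--288.
\bibitem{Tro} J. A. Tropp, Convex recovery of a structured signal from independent random linear measurements, arXiv:1405.1102.
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{ZS} Y. Zhong and Y. Shen, Stability of constrained optimization models for structured signal recovery, arXiv:2601.04849.
\end{thebibliography}

\end{document}
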